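\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{^{\mathsf T}}

\title{A short proof of the Elekes--Sharir and Guth--Katz bounds\\
for rich rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elekes and Sharir proved that, for a set $S$ of $s$ points in the plane,
$O(s^3)$ rigid motions map at least three points of $S$ into $S$, and that,
up to logarithms, $O(s^3/k^{12/7})$ of them map at least $k\ge3$ points
into $S$. Guth and Katz improved the second bound to $O(s^3/k^2)$. We give a
short self-contained proof of these bounds, and of the full incidence
theorem behind them, using only linear algebra and calculus. The proof needs
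no polynomial partitioning, ham sandwich theorem, B\'ezout theorem or random
sampling. The Szemer\'edi--Trotter theorem is obtained along the way.
\end{abstract}

\section{Introduction}

A \emph{motion} is an orientation-preserving isometry of the plane. A motion
$g$ is \emph{incident} to a pair of points $(a,b)$ if $g(a)=b$. Given a set
$C$ of pairs, call $g$ \emph{$k$-rich} if it is incident to at least $k$
pairs of $C$.

\begin{theorem}\label{thm:motions}
Let $C$ be a set of $n$ ordered pairs of points in the plane. Suppose that
for each orientation-reversing isometry $\sigma$, at most $q$ pairs
$(a,b)\in C$ satisfy $\sigma(a)=b$. Then:
\begin{enumerate}
\item[(a)] At most $5n^{3/2}+nq/2$ motions are $3$-rich.
\item[(b)] Any $m$ motions have at most
$6\,(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}q^{1/3}+m+n)$ incidences with $C$.
\item[(c)] For $k\ge3$, the number of $k$-rich motions is
$O(n^{3/2}/k^2+nq/k^3+n/k)$.
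\end{enumerate}
\end{theorem}

If $C\subseteq S\times S$ and $|S|=s$, we may take $q=s$. So at most
$5.5\,s^3$ motions map three or more points of $S$ into $S$, and $O(s^3/k^2)$
motions map $k$ or more, for $3\le k\le s$. Part (a) is the theorem of Elekes
and Sharir \cite[Theorem 16]{ES}. Parts (b) and (c) imply their incidence
bounds and their $k^{-12/7}$ bound (Section~\ref{sec:ES}). A change of
variables reduces Theorem~\ref{thm:motions} to the same statement for lines.
Here a point is \emph{$k$-rich} if it lies on at least $k$ of the given
lines, and $I(P,L)$ counts the pairs $(p,\ell)\in P\times L$ with $p\in\ell$.

\begin{theorem}\label{thm:lines}
Let $L$ be a set of $n$ lines in $\R^3$, with at most $q$ in any plane. Then:
\begin{enumerate}
\item[(a)] At most $5n^{3/2}+nq/2$ points are $3$-rich.
\item[(b)] $I(P,L)\le 6\,(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}q^{1/3}+m+n)$ for every
set $P$ of $m$ points.
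\item[(c)] For $k\ge3$, the number of $k$-rich points is
$O(n^{3/2}/k^2+nq/k^3+n/k)$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
Apart from the constants, both theorems are known. Elekes and Sharir adapted
to parabolas the method developed for lines by Guth and Katz \cite{GK1} and
by Elekes, Kaplan and Sharir \cite{EKS}. They use degree reduction by random
sampling, B\'ezout bounds for critical and flat curves, a classification of
flat surfaces, induction, and cuttings.

Guth and Katz \cite[Theorem 4.5]{GK2} proved Theorem~\ref{thm:lines} and
observed that the parabolas can be straightened. Their argument (see also
\cite{Dvir,GuthBook}) is the simplest one we know at full strength. It uses
polynomial partitioning, which rests on the ham sandwich theorem, together
with the Szemer\'edi--Trotter theorem \cite{ST}, the theory of critical and
flat lines, and an induction.

Guth \cite{Guth} and Sharir and Solomon \cite{SS} removed much of the
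algebraic geometry. Both keep the partitioning, and both lose an unbounded
factor in the critical range $m\approx n^{3/2}$. Recently Lewko \cite{Lewko}
proved the planar Szemer\'edi--Trotter theorem by interpolation. Building on
this, Pham, Shen, Tran and Xue \cite[Theorem 1.4]{PSTX} proved
Theorem~\ref{thm:lines}(c) without partitioning, with $nq/k^2$ in place of
$nq/k^3$. Their proof also works in large positive characteristic, but it is
much longer. It relies on the joints theorem, Koll\'ar's results on surfaces
\cite{Kollar}, and intersection theory.

\paragraph{What is new.}
The contribution is the proof. It rests on two lemmas, which to our knowledge
are new, and which replace the two halves of the Guth--Katz argument.
\begin{itemize}
\item Lemma~\ref{lem:line} handles lines inside a surface. We do not count
critical or flat lines, and we never show that a surface contains a plane.
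We find \emph{one} line that is cheap to delete, by counting the roots of a
polynomial in one variable. This alone gives part (a), and hence the $O(s^3)$
theorem.
\item Lemma~\ref{lem:gram} handles lines outside a surface. It gives the
estimate usually obtained from polynomial partitioning, by minimizing a
normalized determinant and applying Cauchy--Schwarz to a Gram matrix.
\end{itemize}

Several ingredients are borrowed. Taking a polynomial of least degree and
deleting lines one at a time comes from the joints proofs of Kaplan, Sharir
and Shustin \cite{KSS} and Quilodr\'an \cite{Qu}. The observation that three
lines force the Hessian to vanish on the tangent plane is in \cite{GK1,EKS}.
The weights in Lemma~\ref{lem:gram} give a weak form of the radial isotropic
position of Barthe \cite{Barthe} and Forster \cite{Forster}. Rescaling
followed by a rank inequality was used for Sylvester--Gallai problems in
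\cite{BDWY,DSW}. The choice of degree in Section~\ref{sec:proof} is that of
\cite{GK2}. No result from these papers is assumed.

Throughout, $Z(f)$ is the zero set of $f$, $D$ is a positive integer, and we
may assume $m,n\ge1$.

\section{Lines inside a surface}

\begin{lemma}\label{lem:line}
Let $L$ be a finite nonempty set of lines in $\R^3$ on which some nonzero
polynomial of degree at most $D$ vanishes. Then there are a line $\ell\in L$
and a plane $\pi\supset\ell$ with the following property. For all but at most
$2D$ of the $3$-rich points $p\in\ell$, every line of $L$ through $p$ lies in
$\pi$.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero polynomial of least degree that vanishes on all lines of
$L$. Some partial derivative of $f$ is nonzero, and it has smaller degree. So
there is a line $\ell=\{x+tv:t\in\R\}$ in $L$ for which
\[
G(t)=\nabla f(x+tv)
\]
is not identically zero. Let $p=x+tv$, and let $H$ be the Hessian of $f$ at
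$p$, so that $G'(t)=Hv$. If a line of $L$ passes through $p$ with direction
$w$, then differentiating the identity $f(p+\tau w)=0$ once and twice at
$\tau=0$ gives
\begin{equation}\label{eq:taylor}
G(t)\cdot w=0,\qquad w\T Hw=0.
\end{equation}

We claim that $G(t)\times G'(t)=0$ whenever $p$ is $3$-rich. This is clear if
$G(t)=0$. Otherwise $W=G(t)^\perp$ is two-dimensional, and by
\eqref{eq:taylor} the quadratic form $w\T Hw$ has three pairwise non-parallel
zeros in $W$. So this form vanishes on $W$, and so does its symmetric
bilinear form. Since $v\in W$, the vector $G'(t)=Hv$ is orthogonal to $W$.
It is therefore a multiple of $G(t)$, as claimed.

The entries of $G\times G'$ are polynomials in $t$ of degree at most $2D$. If
one of them is nonzero, then $\ell$ has at most $2D$ points that are
$3$-rich, and any plane $\pi\supset\ell$ will do. Otherwise
$G_iG_j'=G_jG_i'$ for all $i,j$. Choose $i$ with $G_i\not\equiv0$. Each
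$G_j/G_i$ has derivative zero, so $G(t)=G_i(t)\,\nu$ for a constant vector
$\nu\ne0$. Let $\pi$ be the plane through $x$ with normal $\nu$. By
\eqref{eq:taylor}, $\pi$ contains $\ell$ and every line of $L$ that meets
$\ell$ at a point where $G_i(t)\neq0$. This excludes at most $D$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}(a)]
Let $D=\lfloor\sqrt{6n}\rfloor$. Vanishing on a line imposes $D+1$ linear
conditions on a polynomial of degree at most $D$, and $\binom{D+3}3>n(D+1)$.
So Lemma~\ref{lem:line} applies to $L$ and to all its nonempty subsets. The
line $\ell$ that it provides has at most $2D+q/2$ points that are $3$-rich,
because each non-exceptional one uses two further lines in $\pi$, and each
such line meets $\ell$ only once. Delete $\ell$ and repeat. Every $3$-rich
point is counted when the first line through it is deleted. So there are at
most $n(2D+q/2)\le5n^{3/2}+nq/2$ of them.
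\end{proof}

\section{Lines outside a surface}

\begin{lemma}\label{lem:gram}
Let $P$ be a set of $m$ points in $\R^d$, and let $N=\binom{D+d}d$. There is
a nonzero polynomial $f$ of degree at most $D$ such that every finite set $L$
of lines, none contained in $Z(f)$, satisfies
\[
I(P,L)\le(2D+1)|L|+2m^2/N .
\]
\end{lemma}

The idea is to give each point outside $Z(f)$ a unit vector in $\R^N$. These
vectors will be nearly orthogonal on average, while those of collinear points
are confined to $D+1$ dimensions.

\begin{proof}
Let $v_p\in\R^N$ list the values at $p$ of the monomials of degree at most
$D$. If the vectors of a set of points do not span $\R^N$, then a nonzero
polynomial of degree at most $D$ vanishes on that set. The vectors of the
points on a line span at most $D+1$ dimensions, because $v_{x+tw}$ is a
polynomial in $t$ of degree at most $D$.

A line not contained in $Z(f)$ meets it in at most $D$ points. So it suffices
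to find $f$ such that $P'=P\setminus Z(f)$ satisfies
\begin{equation}\label{eq:goal}
I(P',L)\le(D+1)|L|+2m^2/N .
\end{equation}
We may assume that the $v_p$, $p\in P$, span $\R^N$, since otherwise we can
make $P'$ empty.

\smallskip\noindent\emph{Choosing $f$.}
Put $\theta=N/(2m)$. For positive weights $c=(c_p)_{p\in P}$, define
\[
Q(c)=\sum_{p\in P}c_p\,v_pv_p\T,\qquad
F(c)=\frac{\det Q(c)}{\prod_{p\in P}c_p^{\,\theta}} .
\]
The matrix $Q(c)$ is positive definite. Let $\delta>0$ be the least value of
$\det\sum_{p\in B}v_pv_p\T$ over the subsets $B\subseteq P$ whose vectors
span $\R^N$. Fix $M>1$ with $\delta M^{N/2}>F(1,\dots,1)$. Let $c$ minimize
$F$ on the cube $[1,M]^P$, and write $Q=Q(c)$.

Suppose that the vectors $v_p$ with $c_p=M$ span $\R^N$. Adding a positive
semidefinite matrix to a positive definite one does not decrease the
determinant, so
\[
F(c)\ge\delta M^N/M^{\theta m}=\delta M^{N/2}>F(1,\dots,1),
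\]
a contradiction. Hence there is a nonzero polynomial $f$ of degree at most
$D$ that vanishes at every $p$ with $c_p=M$.

\smallskip\noindent\emph{The unit vectors.}
Put $u_p=\sqrt{c_p}\,Q^{-1/2}v_p$, so that $\sum_{p\in P}u_pu_p\T$ is the
identity matrix. If $p\in P'$, then $c_p<M$, so $c_p$ can be increased within
the cube. Minimality and the identity
$\det(Q+\varepsilon vv\T)=(1+\varepsilon\,v\T Q^{-1}v)\det Q$ give
\[
0\le c_p\,\frac{\partial\log F}{\partial c_p}
=c_p\,v_p\T Q^{-1}v_p-\theta=|u_p|^2-\theta .
\]
Therefore the unit vectors $e_p=u_p/|u_p|$, for $p\in P'$, satisfy
\begin{equation}\label{eq:upper}
\sum_{p,p'\in P'}(e_p\cdot e_{p'})^2
\le\frac1\theta\sum_{p\in P'}\sum_{p'\in P}(e_p\cdot u_{p'})^2
=\frac{|P'|}\theta\le\frac{2m^2}N .
\end{equation}

\smallskip\noindent\emph{Counting.}
Let a line $\ell$ contain $r$ points of $P'$. Their Gram matrix
$(e_p\cdot e_{p'})$ has trace $r$ and at most $D+1$ nonzero eigenvalues. The
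sum of the squares of its entries equals the sum of the squares of its
eigenvalues. By Cauchy--Schwarz this is at least $r^2/(D+1)\ge2r-(D+1)$.
Subtracting the $r$ diagonal terms, we get
\[
r\le D+1+\sum_{\substack{p,p'\in P'\cap\ell\\ p\ne p'}}(e_p\cdot e_{p'})^2 .
\]
Sum this over $\ell\in L$. Two distinct points lie on at most one line, so
\eqref{eq:upper} yields \eqref{eq:goal}.
\end{proof}

\begin{corollary}[Szemer\'edi--Trotter]\label{cor:ST}
Any $m$ points and $n$ lines in a plane have at most $6(mn)^{2/3}+m+3n$
incidences.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:gram} with $d=2$, so that $N\ge D^2/2$. At most $D$
lines lie in $Z(f)$, since each gives a linear factor of $f$. Each of them
meets the others in at most $D$ points, and their remaining incidences number
at most $m$ in all. So the total is at most $(2D+1)n+4m^2/D^2+m$. Take
$D=\lceil m^{2/3}n^{-1/3}\rceil$.
\end{proof}

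\section{Proof of Theorem~\ref{thm:lines}(b) and (c)}\label{sec:proof}

Apply Lemma~\ref{lem:gram} with $d=3$, so that $N\ge D^3/6$. Let $L_0$ be the
set of lines of $L$ contained in $Z(f)$. Then
\[
I(P,L\setminus L_0)\le(2D+1)|L\setminus L_0|+12m^2/D^3 .
\]
Delete the lines of $L_0$ one at a time. At each step, apply
Lemma~\ref{lem:line} to the lines of $L_0$ still present, delete the line
$\ell$ that it provides, and call the accompanying plane $\pi(\ell)$.
Classify each incidence $(p,\ell)$ by the lines of $L_0$ through $p$ that are
present just before $\ell$ is deleted.
\begin{enumerate}
\item[(i)] There are at most two such lines. This happens at most twice for
each $p$.
\item[(ii)] There are at least three, not all in $\pi(\ell)$. This happens at
most $2D$ times for each $\ell$.
\item[(iii)] There are at least three, all in $\pi(\ell)$.
\end{enumerate}
Suppose that $(p,\ell)$ and $(p,\ell')$ both have type (iii), with $\ell'$
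deleted later. Three lines through $p$ are present at both steps. They lie in
both $\pi(\ell)$ and $\pi(\ell')$, so these planes are equal. Thus we can
assign each line $\ell\in L_0$ to $\pi(\ell)$, and each point to at most one
plane, so that every incidence of type (iii) joins a point and a line
assigned to the same plane.

Let $m_\pi$ points and $n_\pi\le q$ lines be assigned to $\pi$. By
Corollary~\ref{cor:ST} and H\"older's inequality, the number of incidences of
type (iii) is at most
\[
\sum_\pi\bigl(6q^{1/3}m_\pi^{2/3}n_\pi^{1/3}+m_\pi+3n_\pi\bigr)
\le6m^{2/3}n^{1/3}q^{1/3}+m+3n .
\]
Adding all the contributions gives
\[
I(P,L)\le(2D+1)n+12m^2/D^3+6m^{2/3}n^{1/3}q^{1/3}+3m+3n .
\]
For $D=\lceil2m^{1/2}n^{-1/4}\rceil$, the first two terms sum to at most
$5.5\,m^{1/2}n^{3/4}+3n$. This proves (b).

For $3\le k<12$, part (c) follows from (a). For $k\ge12$, apply (b) to the
set of all $k$-rich points, of size $m$. Since $I(P,L)\ge km$ and
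$6m\le km/2$, we get
\[
km\le36\max\{m^{1/2}n^{3/4},\ m^{2/3}n^{1/3}q^{1/3},\ n\}.
\]
The three cases give the three terms of (c). \qed

\section{Proof of Theorem~\ref{thm:motions}}

We use the Elekes--Sharir correspondence, straightened in the manner of Guth
and Katz. Identify the plane with $\C$. At most one motion is incident to two
given pairs, so each part of the theorem concerns finitely many motions.
Replace each of these motions $g$ by $\rho g$, and each pair $(a,b)$ by
$(a,\rho b)$, for a fixed rotation $\rho$. This preserves the incidences and
the hypothesis. For a suitable $\rho$, none of the motions is a half-turn.
Each is then uniquely of the form
\[
g(z)=\frac{(1+it)z+\zeta}{1-it},\qquad(\zeta,t)\in\C\times\R=\R^3 .
\]
The condition $g(a)=b$ says that $(\zeta,t)$ lies on the line
\[
\ell_{a,b}:\quad\zeta=(b-a)-it(a+b).
\]
Distinct pairs give distinct lines. A plane $t=\text{const}$ contains none of
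them. Any other plane has an equation
$\operatorname{Re}(\bar u\zeta)+\alpha t+\beta=0$, with $|u|=1$ and
$\alpha,\beta\in\R$. It contains $\ell_{a,b}$ exactly when
$\operatorname{Re}(\bar u(b-a))=-\beta$ and
$\operatorname{Im}(\bar u(a+b))=-\alpha$, that is, when
\[
b=u^2\bar a-u(\beta+i\alpha).
\]
As a function of $a$, the right side is an orientation-reversing isometry.
So each plane contains at most $q$ of the $n$ lines, and
Theorem~\ref{thm:lines} applies. \qed

\section{The statements of Elekes and Sharir}\label{sec:ES}

We check that Theorem~\ref{thm:motions} contains the bounds of \cite{ES},
numbered as in the arXiv version. Let $C\subseteq S\times S$ with $|S|=s$, so
that $n\le s^2$ and we may take $q\le s$. As in the proofs in \cite{ES},
richness is counted with respect to $C$.

\paragraph{The $3$-rich bounds.}
The substitution $X+iY=(1+it)\zeta$, $Z=t$ turns $\ell_{a,b}$ into the
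parabola $h^*_{a,b}$ of \cite{ES}. It turns the planes other than
$t=\text{const}$ into the ``special surfaces'' of \cite{ES}. So our $q$ is
their $q$, and (a) is their Theorem 16. For $q\le n^{1/2}$, parts (a) and (b)
show that the $3$-rich motions have $O(n^{3/2})$ incidences, which is their
Theorem 19.

\paragraph{The incidence bounds.}
Put $B=m^{2/3}n^{1/3}s^{1/3}$. Since $n\le s^2$,
\[
m^{1/2}n^{3/4}\le m^{1/2}n^{2/3}s^{1/6}
=(m^{1/3}n)^{1/2}B^{1/2}
=(m^{5/12}n^{5/6}s^{1/12})^{2/3}B^{1/3}.
\]
Also $m=O(B)$ whenever $m=O(ns)$, which holds for $3$-rich motions by (a). In
this range, (b) bounds the number of incidences by both
\[
O(m^{1/3}n+B)\qquad\text{and}\qquad O(m^{5/12}n^{5/6}s^{1/12}+B+n).
\]
These are their Theorems 18 and 21, the latter without its logarithmic
factors. (Their proof of Theorem 21 also uses $m=O(ns)$. For larger $m$ the
term $m$ in (b) must be kept, since a single pair is incident to infinitely
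many motions.)

\paragraph{The $k$-rich bound.}
Since $n^{3/2}\le n^{10/7}s^{1/7}$, part (c) gives
$O(n^{10/7}s^{1/7}/k^{12/7}+ns/k^3+n/k)$. This is their Corollary 22, again
without logarithms.

\paragraph{Sharpness of $O(s^3)$.}
Here is a variant of Kaplan's example from \cite{ES}. Let
$S=\{1,\dots,3r\}\times\{0,1,2\}$. For $1\le j,d\le r$ and $2r<j'\le3r$, one
motion sends $(j+hd,h)$ to $(j'-hd,h)$ for $h=0,1,2$. Its angle lies in
$(0,\pi)$ and determines $d$. The image of the $x$-axis meets that axis only
at $(j',0)$, which determines $j'$ and then $j$. So there are at least
$r^3=(s/9)^3$ motions that are $3$-rich.

\paragraph{Scope.}
The bound $O(s^3)$ for $2$-rich motions was left open in \cite{ES} and proved
in \cite{GK2} using ruled surfaces. It is needed for the application to
distinct distances, and we do not reprove it.

\end{document}
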